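# The mean field limit of stochastic differential games with controlled common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize all limits of approximate open-loop Nash equilibria of symmetric $n$-player stochastic differential games in which the players control the drift, the idiosyncratic volatility and the common-noise volatility. The players interact through the joint empirical law of states and actions. We assume no nondegeneracy, separability, convexity or monotonicity, and actions may be unbounded. The limits are exactly the solutions of a mean field game driven by white noise on the unit square. Such solutions always exist.

## 1. Introduction

Consider $n$ players with states

$$
dX^i_t=b(t,X^i_t,\nu^n_t,\alpha^i_t)\,dt+\sigma(t,X^i_t,\nu^n_t,\alpha^i_t)\,dW^i_t+\sigma_0(t,X^i_t,\nu^n_t,\alpha^i_t)\,dB_t, \tag{1}
$$

where $\nu^n_t=\frac1n\sum_j\delta_{(X^j_t,\alpha^j_t)}$. With $m^n=\frac1n\sum_j\delta_{X^j_T}$, player $i$ maximizes

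$$
J_i=E\Big[\int_0^Tf(t,X^i_t,\nu^n_t,\alpha^i_t)\,dt+g(X^i_T,m^n)\Big].
$$

### Best previous results

* **Lacker [1]** (see also Fischer [2]) proved that limits of approximate equilibria are weak mean field game solutions in the sense of [3]. He proved the converse under an extra continuity condition, his Assumption B. Both volatilities are uncontrolled, and the interaction is through states only.
* **Djete [4]** extended both directions to interaction through controls and to controlled $\sigma$. He requires constant $\sigma_0$, uniformly nondegenerate $\sigma$, bounded $b,\sigma$ and compact actions. He also requires a separability condition, which prevents a player's action from interacting with the law of the actions. His existence theorem is for the case without common noise. The closed-loop results [5, 6] also require constant $\sigma_0$ and nondegenerate $\sigma$.
* **Jackson–Tangpi [7] and Bayraktar–Horikawa [8]** obtain convergence rates with controlled volatility, under smoothness and monotonicity conditions that force uniqueness. The paper [8] treats (1) with both volatilities controlled, and also assumes separability.
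* **Barrasso–Touzi [9]** give an existence theorem with both volatilities controlled, for bounded coefficients and state interaction. They do not treat the $n$-player limit.

For the cooperative problem, Bouchard–Tan [10] develop a limit theory for controls adapted to the common noise. A relaxed formulation with controlled common noise is derived heuristically in [11].

### What is new

Theorem 1 proves convergence, its converse, and existence for (1) under continuity, Lipschitz and growth conditions alone. To my knowledge it is the first characterization of all equilibrium limits when $\sigma_0$ is controlled. This requires a new limit model: a single controlled Brownian motion can generate idiosyncratic noise, or infinitely many independent common noises (Example 3).

Even for constant $\sigma_0$, the theorem removes the separability, nondegeneracy and boundedness assumptions of [4]. In the setting of [1], it removes Assumption B, and the equilibria in the converse use only each player's own initial state, own noise and the common noise.

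We do not treat rates, closed-loop equilibria, or coefficients depending on the past of the measure flow.

### Ideas taken from elsewhere

The compactness scheme follows [1, 2, 3]. Martingale measures for controlled volatility come from [12], and occupation measures of $\nu^n$ appear in [4]. Short pieces of Brownian path are used for randomization in [13]. Conditioning on the negatively indexed half of an exchangeable family is a standard device for exchangeable arrays [14].

## 2. Setting and main theorem

Fix $T>0$, exponents $1\le p<q$, a closed subset $A$ of a Euclidean space, a point $a_*\in A$, and $\lambda\in\mathcal P_q(\mathbb R^d)$. Spaces $\mathcal P_p$ carry the Wasserstein metric $\mathcal W_p$. Write $|\nu|_r$ for the $r$-th root of the $r$-th moment of $\nu$. Put

$$\mathcal N=\mathcal P_p(\mathbb R^d\times A),\qquad \|x\|_t=\sup_{r\le t}|x_r|,\qquad \rho=1+|x|+|\nu|_p+|a|.$$

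We assume the following throughout, for some $c>0$.

**(H1)** The functions $b,\sigma,\sigma_0,f$ are Borel on $[0,T]\times\mathbb R^d\times\mathcal N\times A$ and continuous in $(x,\nu,a)$. The function $g$ is continuous on $\mathbb R^d\times\mathcal P_p(\mathbb R^d)$.

**(H2)** The functions $b,\sigma,\sigma_0$ are Lipschitz in $(x,\nu)$, uniformly in $(t,a)$. Moreover $|b|\le c\rho$ and $|\sigma|^2+|\sigma_0|^2\le c\rho^{p\wedge2}$.

**(H3)** We have $|g(x,m)|\le c(1+|x|^p+|m|_p^p)$ and
$$-c(1+|x|^p+|\nu|_p^p+|a|^q)\le f\le c(1+|x|^p+|\nu|_p^p)-c^{-1}|a|^q.$$

Both noises have dimension at least one, but $\sigma$ and $\sigma_0$ may vanish. All filtrations are completed.

### 2.1 The finite game

For each $n$, take any filtered probability space with independent Brownian motions $B,W^1,\dots,W^n$ and i.i.d. initial states $\xi^i\sim\lambda$ known at time $0$. A control is a predictable $A$-valued process with $E\int_0^T|\alpha_t|^qdt<\infty$. A profile is an *$(\varepsilon_1,\dots,\varepsilon_n)$-equilibrium* if no player $i$ can gain more than $\varepsilon_i$ by changing her control. If every $\varepsilon_i$ equals $\varepsilon$, we call it an $\varepsilon$-equilibrium.

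Set
$$Q^i=T^{-1}dt\,\delta_{(\nu^n_t,\alpha^i_t)}\in\mathcal P_p([0,T]\times\mathcal N\times A),\qquad \mu^n=\frac1n\sum_i\delta_{(W^i,Q^i,X^i)}.$$
The *outcome* of the profile is the law of $(B,\mu^n)$. We use uniform norms on paths and $\mathcal W_p$ at every level of measures.

### 2.2 The limit game

A white noise on a probability space $L$ is a linear family of continuous vector martingales $Z(h)$, $h\in L^2(L)$, starting at zero, with
$$\langle Z(h),Z(h')\rangle_t=t\langle h,h'\rangle I.$$
Thus it is a cylindrical Brownian motion, and has the usual Itô integral.

Let $(W,Z)$ be a white noise on $[0,1]^2$, with the dimensions of $(W^i,B)$. Denote points of the square by $(u,v)$. Split $Z$ into two parts:

* $M$ is its restriction to functions of $u$ alone;
* $Z^\perp$ is its restriction to functions with $\int h(u,v)\,dv=0$.

Informally, $u$ describes fast oscillations shared by the population and $v$ describes a player's private oscillations.

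A *setup* consists of filtrations $\mathbb G\subset\mathbb F$, an $\mathbb F$-white noise $(W,Z)$, and an $\mathcal F_0$-measurable $\xi\sim\lambda$, such that:

**(S1)** $M$ is $\mathbb G$-adapted, and $\mathcal F_t$ and $\mathcal G_T$ are conditionally independent given $\mathcal G_t$.

**(S2)** $\xi$ is independent of $\mathcal G_T$, and $W,Z^\perp$ are martingales for $(\mathcal F_t\vee\mathcal G_T)_t$.

By Lévy's theorem, both conditions hold if $\mathbb G$ is generated by $M$. If in addition $\mathbb F$ is generated by $(\xi,W,Z)$, the setup is *standard*.

A *control* is an $\mathbb F$-predictable field $\alpha_t(u,v)\in A$ with finite $q$-th moment. An *environment* $e=(\nu,m)$ consists of a $\mathbb G$-predictable field $\nu_t(u)\in\mathcal N$ and a $\mathcal G_T$-measurable $m\in\mathcal P_p(\mathbb R^d)$, with $|\nu|_q^q$ and $|m|_q^q$ integrable. The state starts at $\xi$ and solves

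$$
dX_t=\Big(\iint b\,du\,dv\Big)dt+\iint\sigma\,W(dt,du,dv)+\iint\sigma_0\,Z(dt,du,dv). \tag{2}
$$

All coefficients are evaluated at $(t,X_t,\nu_t(u),\alpha_t(u,v))$. The reward and value are
$$J(e,\alpha)=E\Big[\iiint f\,du\,dv\,dt+g(X_T,m)\Big],\qquad V(e)=\sup_\alpha J(e,\alpha).$$
The environment is *consistent* with $\alpha$ if, almost everywhere,

$$
\nu_t(u)=\int_0^1\mathrm{Law}\big(X_t,\alpha_t(u,v)\mid\mathcal G_T\big)\,dv,\qquad m=\mathrm{Law}(X_T\mid\mathcal G_T). \tag{3}
$$

Every control has a unique consistent environment $e[\alpha]$; see Section 3. Its *regret* is $V(e[\alpha])-J(e[\alpha],\alpha)$. Its *outcome* is the law of $(B,\mu)$, where
$$B=Z(1),\quad \mu=\mathrm{Law}(W(1),Q,X\mid\mathcal G_T),\quad Q=T^{-1}dt\iint\delta_{(\nu_t(u),\alpha_t(u,v))}\,du\,dv.$$

A **solution** is a setup together with a control of zero regret. Let $\mathfrak S$ be the set of outcomes of solutions.

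**Theorem 1.** Assume (H1)–(H3), and fix any sequence of $n$-player spaces.

**(a)** For infinitely many $n$, take $(\varepsilon^n_1,\dots,\varepsilon^n_n)$-equilibria with $\frac1n\sum_i\varepsilon^n_i\to0$. Their outcomes are relatively compact, and every limit point belongs to $\mathfrak S$.

**(b)** Every element of $\mathfrak S$ is the limit of outcomes of $\varepsilon_n$-equilibria with $\varepsilon_n\to0$. The control of player $i$ can be chosen to depend only on $(\xi^i,W^i,B)$.

**(c)** The set $\mathfrak S$ is nonempty and compact.

**Corollary 2.** There is a sequence $\varepsilon_n^*\to0$ with the following property. Whenever $\varepsilon_n^*\le\varepsilon_n\to0$, the set of outcomes of $\varepsilon_n$-equilibria converges to $\mathfrak S$ in Hausdorff distance.

**Example 3.** Let $A=\{-1,1\}$. The state is $(\tau,y,x)$, with
$$d\tau=0,\qquad dy=\alpha\,dt,\qquad dx=\alpha\,dB,\qquad y_0=x_0=0,$$
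and $\tau$ is geometric on the positive integers. Take $f=-|y|$ and $g=0$.

The solutions are exactly the controls with $\iint\alpha_t\,du\,dv=0$ a.e. By Lévy's theorem, in every solution $x$ is a Brownian motion independent of $B$.

No limit of equilibria is therefore described by an ordinary control, which cannot give $y\equiv0$. Nor is any described by averaging $\sigma_0$ over a measure-valued control, which would give $x\equiv0$.

Let $r_k$ be the Rademacher functions. For $\alpha=r_1(v)$, the population law of $x$ is Wiener measure, so the common noise has become idiosyncratic. For $\alpha=r_\tau(u)$, we have $x=M(r_\tau)$, so $\mu$ determines infinitely many independent common Brownian motions. By Theorem 1(b), both outcomes are limits of approximate equilibria.

## 3. Stability

A *system* is a tuple $(X,\nu,m,\alpha)$ satisfying (2) on a probability space $L$, with predictable $\nu,\alpha$. We allow $L$ to be the square or a single point. The second case covers an individual player in (1).

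In this section $\int$ denotes integration over $[0,T]\times L$, and "in measure" refers to $P\otimes dt\otimes dl$. The *size* of a system is
$$E\int(|\alpha|^q+|\nu|_q^q)+E|m|_q^q.$$

For $r\in\{p,q\}$ we have $(\int\rho^{p\wedge2})^{r/2}\le C(1+\int\rho^r)$. The Burkholder–Davis–Gundy (BDG) and Gronwall inequalities therefore give

$$
E\|X\|_T^r\le C\Big(1+E\int(|\alpha|^r+|\nu|_p^r)\Big). \tag{4}
$$

In the finite game, averaging before applying Gronwall bounds $E\int|\nu^n|_r^r+E|m^n|_r^r$ by $C(1+\frac1n\sum_jE\int|\alpha^j|^r)$. The same argument applies to consistent systems.

Suppose a control $\beta$ earns at least the reward of the constant control $a_*$, minus $\varepsilon$. Then (H3), (4) and Young's inequality give

$$
E\int|\beta|^q\le C(1+\varepsilon+K). \tag{5}
$$

Here $K=E\int|\nu|_p^p+E|m|_p^p$ for a fixed environment, and $K=\frac1n\sum_{j\ne i}E\int|\alpha^j|^p$ for player $i$.

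We use two further facts without comment. First, bounded $q$-th moments upgrade weak convergence to $\mathcal W_p$ convergence; in particular, $\{|\nu|_q\le K\}$ is compact in $\mathcal N$. Second, adjoining an independent variable at time $0$ does not change the value of a control problem, as one sees by conditioning on it.

**Lemma 4.** Consider a sequence of pairs of systems $(X,\nu,m,\alpha)$ and $(X',\nu',m',\alpha')$ of bounded size. The two members of each pair share their filtered space, noise and initial state.

Either system may have additive predictable errors $\delta^b,\delta^\sigma,\delta^f$ in its drift, volatilities and running reward. In that case assume that the states have bounded $q$-th moments and that
$$E\int\big(|\delta^b|^p+|\delta^\sigma|^{p\vee2}+|\delta^f|\big)\to0.$$

Suppose $\alpha-\alpha'\to0$ in measure and
$$\mathcal W_p(\nu_t,\nu'_t)\le R_t+r_t,\qquad \mathcal W_p(m,m')\le R_T+r'.$$
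Here $r,r'\ge0$ tend to zero in measure, and $R\ge0$ is nondecreasing with $ER_t^p\le E\|X-X'\|_t^p$.

Then $E\|X-X'\|_T^p\to0$. If $|\alpha'|^q$ is uniformly integrable, the rewards satisfy $\liminf(J'-J)\ge0$. If $|\alpha|^q$ is also uniformly integrable, then $J'-J\to0$.

*Proof.* Put $\Gamma_t=\|X-X'\|_t+R_t$. For $\varphi\in\{b,\sigma,\sigma_0\}$, the two coefficients differ by at most $C\Gamma_t+\zeta$, apart from the additive errors, where
$$\zeta=\min\Big(Cr_t+|\varphi(t,X',\nu',\alpha)-\varphi(t,X',\nu',\alpha')|,\ \ |\varphi(t,X,\nu,\alpha)|+|\varphi(t,X',\nu',\alpha')|\Big).$$

Outside a set of arbitrarily small measure, the arguments lie in a fixed compact set. On that set $\varphi(t,\cdot)$ is uniformly continuous for each $t$. Hence $\zeta\to0$ in measure. By (H2) and $q>p$, the power $\zeta^p$ is uniformly integrable for the drift, and $\zeta^{p\vee2}$ is for the volatilities.

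By BDG and $\int_0^t\Gamma_s^2ds\le\Gamma_t\int_0^t\Gamma_sds$, for every $\eta>0$,

$$
E\|X-X'\|_t^p\le CE\Big(\int_0^t\Gamma_s^2ds\Big)^{p/2}+o(1)\le\eta E\Gamma_t^p+C_\eta\int_0^tE\Gamma_s^p\,ds+o(1). \tag{6}
$$

Take $\eta$ small and apply Gronwall. This proves the first claim.

It follows that the differences of running and terminal rewards tend to zero in measure. The terminal difference is uniformly integrable. Apart from the additive errors, the negative part of the running difference is at most $C(\rho^p+\rho'^p+|\alpha'|^q)$. This proves the second claim, and symmetry gives the third. ∎

We apply the lemma in three ways.

1. If the environments are already known to be close, take $R=0$.
2. For two consistent systems, take $R_t^p=E[\|X-X'\|_t^p\mid\mathcal G_T]$ and $r_t^p=\int_0^1E[|\alpha_t-\alpha_t'|^p\mid\mathcal G_T]\,dv$.
3. For two $n$-player profiles, follow a uniformly sampled player. Take $R_t^p=\frac1n\sum_i\|X^i-X'^i\|_t^p$ and $r_t^p=\frac1n\sum_i|\alpha^i_t-\alpha'^i_t|^p$.

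Estimate (6) also shows that Picard iteration for (2)–(3) contracts for $\sup_te^{-Kt}E\|\cdot\|_t^p$ when $K$ is large. The conditional laws in (3) have $\mathbb G$-predictable versions by (S1) and a monotone class argument. This proves existence and uniqueness of $e[\alpha]$.

For a deterministic set of times $D$, define the model *paused on $D$* by multiplying $b,\sigma,\sigma_0,f$ by $1_{D^c}(t)$ and requiring controls to equal $a_*$ on $D$.

**Lemma 5.** Let $\alpha_k,\alpha'_k$ be controls on a common setup, which may depend on $k$. Suppose their $q$-th powers are uniformly integrable and $\alpha_k-\alpha'_k\to0$ in measure. Then the distance between their outcomes and the difference of their regrets tend to zero. This remains true if $\alpha_k'$ is evaluated in a model paused on $D_k$, with $|D_k|\to0$.

*Proof.* Pausing produces additive errors of the kind allowed in Lemma 4. Its second application shows that the states, rewards and environments $e_k,e_k'$ become close. The natural coupling does the same for the outcomes. It remains to compare values.

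Choose $\beta_k$ that is $1/k$-optimal for $e_k$. Its $q$-th moment is bounded by (5). From any subsequence, extract another along which
$$E\int|\beta_k|^q1_{\{|\beta_k|\le j\}}\to c_j\quad\text{for every integer }j.$$
Choose $j_k\to\infty$ so slowly that $E\int|\beta_k|^q1_{\{|\beta_k|\le j_k\}}\to\sup_jc_j$. These truncated powers are then uniformly integrable.

Replace $\beta_k$ by $a_*$ wherever $|\beta_k|>j_k$ or $t\in D_k$. Lemma 4 gives $\liminf(V(e'_k)-V(e_k))\ge0$ along the subsequence. The reverse inequality is proved in the same way. ∎

## 4. Weak limits

Let $S$ be a Polish space, whose points we call labels. Let $\Phi\subset C_b(S)$ be countable, contain $1$, be closed under products, and generate the Borel sets. Suppose that for each $n$ we have:

* a predictable label process $s^n$, with occupation measure $\Lambda^n=dt\,\delta_{s^n_t}$;
* countably many real Brownian motions $w^{n,j}$, with $\langle w^{n,i},w^{n,j}\rangle_t=c^n_{ij}t$ and $c^n_{ij}\to0$ in probability for $i\ne j$;
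* a countable family $Y^n$ of continuous adapted processes which includes, for all $j$ and $\phi\in\Phi$,
$$\int_0^t\phi(s^n_r)\,dr\quad\text{and}\quad N^{n,j}_t(\phi)=\int_0^t\phi(s^n_r)\,dw^{n,j}_r.$$

In our applications, the mean measures of $\Lambda^n$ are tight, and the other coordinates of $Y^n$ are states of systems of bounded size. Then $(Y^n,\Lambda^n)$ is tight. Indeed, drifts and brackets have densities bounded in $L^r$ for some $r>1$, so they are tight by Hölder's inequality. Continuous martingales starting at zero are tight when their brackets are [15, VI.4.13].

Assume now that $(Y^n,\Lambda^n)\Rightarrow(Y,\Lambda)$. The measure $\Lambda$ is determined by $Y$. We work on the canonical space of $Y$, where $\Lambda=\Lambda_t(ds)dt$ for a predictable kernel. Put
$$\bar P(dt,dy,ds)=T^{-1}P(dy)\Lambda(dt,ds),$$
and define $\bar P^n$ likewise.

An *elementary* integrand is a finite sum of terms $1_{(r,r']}(t)\psi(y_{\cdot\wedge r})\phi(s)$, where $r,r'$ are dyadic multiples of $T$, $\psi$ is bounded and continuous, and $\phi\in\Phi$. By the monotone class theorem, these are dense among predictable functions in $L^1(\bar P)$ and $L^2(\bar P)$.

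A predictable function is *regular* if it is a finite sum of terms $1_Ch$, where $\bar P(\partial C)=0$ and $h$ is measurable in $t$ and continuous in $(y,s)$.

**Lemma 6.** The limits $N^j$ define stochastic integrals of predictable $H\in L^2(\bar P)$, with
$$\Big\langle\int H\,dN^i,\int H'\,dN^j\Big\rangle=\delta_{ij}\int HH'\,d\Lambda.$$
Let $H$ be regular. If $|H|$ is uniformly integrable under $(\bar P^n)$, then $\int_0^tH\,d\Lambda^n\Rightarrow\int_0^tH\,d\Lambda$. If $|H|^2$ is, then $\int_0^tH\,dw^{n,j}\Rightarrow\int_0^tH\,dN^j$. These convergences hold jointly with each other and with $(Y^n,\Lambda^n)$.

*Proof.* The martingale and bracket identities for $N^{n,j}(\phi)$ pass to the limit, because all moments are bounded. Itô's isometry then extends the integral from elementary integrands.

The measures $\bar P^n$ converge weakly to $\bar P$ and have the same time marginal. Integrals of bounded functions that are measurable in time and continuous in the other variables therefore converge [16]. Sandwiching indicators and truncating extends this to uniformly integrable regular functions.

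Let $r=1$ or $2$ as appropriate. For elementary $H'$, the function $|H-H'|^r$ is regular, so
$$\|H-H'\|_{L^r(\bar P^n)}\to\|H-H'\|_{L^r(\bar P)}.$$
The right side can be made arbitrarily small. The integrals of $H'$ are continuous functions of $Y^n$, and the claim follows. ∎

In particular, state equations with regular coefficients pass to the limit. If the terminal laws $m^n$ converge jointly, then

$$
\text{reward of the limit}\ \ge\ \limsup_n\,(\text{reward of the }n\text{-th system}). \tag{7}
$$

To see this, apply the lemma to $f\vee(-K)$ and let $K\to\infty$. For uniformly bounded controls, the rewards converge.

We need two more constructions.

**Threshold controls.** Take $a_1,\dots,a_r\in A$ and elementary $H_1,\dots,H_r$ with $\bar P(H_i=H_j)=0$ for $i\ne j$. The associated *threshold control* equals $a_j$, where $j$ is the first index maximizing $H_j$. Substituting it into a coefficient gives a regular function.

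Threshold controls are dense among predictable $A$-valued functions in $L^q(\bar P)$, even if their values must lie in a prescribed dense subset of $A$. To prove this, first approximate by a function with finitely many values. Then approximate the indicators of its level sets by elementary integrands. Finally add small generic constants to remove ties. If the function depends only on some coordinates, so can the approximations.

**Rank coordinates.** Let $z,z'$ be Borel maps from $S$ to Polish spaces. Suppose that under $\Lambda_t$ the law of $z$, and the conditional law of $z'$ given $z$, are atomless. Identify both ranges with Borel subsets of $[0,1]$.

Let $u_t$ be the distribution function of $z$, evaluated at $z$. Let $v_t$ be the conditional distribution function of $z'$ given $z$, evaluated at $z'$. These maps are predictable, and $(u_t,v_t)$ is uniform on the square under $\Lambda_t$. Predictable quantile maps recover $z$ from $u_t$ and $z'$ from $(u_t,v_t)$, $\bar P$-a.e.

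By Lemma 6, $h\mapsto(\int h(u_t,v_t)\,dN^j)_j$ is a white noise on the square. The integral of a predictable field $k$ against it is $\int k(t,u_t,v_t)\,dN^j$. This is clear for simple fields and extends by isometry.

## 5. Proof of Theorem 1(a)

We prove a slightly stronger statement, which is needed for existence. For a finite set $A'\subset A$, an *$(\ell,A')$-control* is $A'$-valued, constant on each interval $(jT2^{-\ell},(j+1)T2^{-\ell}]$, and determined at its left endpoint. In a *grid equilibrium*, both controls and deviations are restricted to this class.

**Claim.** Statement (a) also holds for $(\ell_n,A_n)$-grid equilibria, provided $\ell_n\to\infty$ and the sets $A_n\ni a_*$ increase to a dense subset of $A$.

We prove both statements together. In the unrestricted case put $\ell_n=n$.

### Step 1. Sampling players

Average (5) over the players and use Young's inequality. This gives
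$$\sup_n\frac1n\sum_iE\int_0^T|\alpha^{n,i}_t|^qdt<\infty.$$

Adjoin at time $0$ the following independent objects, for $k\in\mathbb Z$:

* an index $I_k$, uniform on $\{1,\dots,n\}$;
* a process $\theta^k$, constant on the intervals of the level-$\ell_n$ grid, with i.i.d. values uniform on $[0,1]$.

Use the labels
$$s^n_t=\big(\nu^n_t,(\alpha^{n,I_k}_t,\theta^k_t)_{k\in\mathbb Z}\big)\in S=\mathcal N\times(A\times[0,1])^{\mathbb Z},$$
and write a generic label as $(\nu,(a_k,\theta_k)_k)$. Let $\Phi$ consist of finite products of functions of single coordinates, with the same generating families for every $k$.

Apply Section 4 to $B$ and the $W^{I_k}$, including the states $X^{I_k}$ in $Y^n$. Pass to a convergent subsequence. Denote the limiting states by $X^k$ and the limiting noises by $N^B,N^k$. The $X^k_0$ are i.i.d. with law $\lambda$.

Let $\phi$ be a bounded continuous function of $(\nu,(a_k))$, and let $h$ be a centered bounded continuous function of $(\theta_k)$. Independence across grid intervals gives $E|\int_0^t\phi h\,d\Lambda^n|^2\le C2^{-\ell_n}$. Hence, under $\Lambda_t$, the $\theta_k$ are i.i.d. uniform and independent of the other label coordinates.

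For $\phi\in C_b(\mathbb R^d\times A)$ and any finite $F\subset\mathbb Z$, the variance bound for sampling passes to the limit:

$$
\bar E\Big|\frac1{|F|}\sum_{k\in F}\phi(X^k_t,a_k)-\nu(\phi)\Big|^2\le\frac{\|\phi\|_\infty^2}{|F|}. \tag{8}
$$

### Step 2. Averaging over players

Each coordinate of $Y$ involves finitely many indices $k$, possibly none. Finite permutations of $\mathbb Z$ act on $Y$ and on labels, and preserve $P$ and $\bar P$.

Let $\mathbb G$ be generated by the coordinates of $Y$ involving only negative indices. Let $\mathbb F$ be generated by those involving only nonpositive indices. Put
$$z=(\nu,(a_k,\theta_k)_{k<0}),\qquad z'=(a_0,\theta_0).$$
For a variable $\Psi$, let $\Psi^{(k)}$ be its image under the transposition of $0$ and $k$.

**Lemma 7.** If $\Psi\in L^2(\mathcal F_t)$, then in $L^2(P)$,

$$
\frac1K\sum_{k=1}^K\Psi^{(k)}\to E[\Psi\mid\mathcal G_t]=E[\Psi\mid\mathcal G_T]. \tag{9}
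$$

If $H\in L^2(\bar P)$ is measurable with respect to $(t,\mathcal F_T,z,z')$, then in $L^2(\bar P)$,

$$
\frac1K\sum_{k=1}^KH^{(k)}\to\bar E[H\mid t,\mathcal G_T,z]. \tag{10}
$$

*Proof.* By density, assume that $\Psi$ involves only the indices $-r,\dots,0$. The variables $\Psi^{(k)}$, $k\notin\{-r,\dots,-1\}$, are exchangeable. Their averages over $\{1,\dots,K\}$ and over $\{-r-K,\dots,-r-1\}$ therefore differ by $O(K^{-1/2})$ in $L^2$.

The second average is $\mathcal G_t$-measurable. The first has conditional expectation $E[\Psi\mid\mathcal G_t]$, since the transpositions with $k\ge1$ fix $\mathcal G_t$. This proves convergence to $E[\Psi\mid\mathcal G_t]$. Applying the result at time $T$ gives the equality in (9). The same argument under $\bar P$ proves (10). ∎

### Step 3. The setup

Because of the $\theta_k$, the pair $(z,z')$ admits rank coordinates. The map $u_t$ and its quantile inverse are $\mathbb G$-predictable. The map $v_t$ and its inverse are $\mathbb F$-predictable. Thus, $\bar P$-a.e.,
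$$\nu=\nu_t(u_t),\qquad a_0=\alpha_t(u_t,v_t),$$
for a $\mathbb G$-predictable field $\nu_t(u)$ and an $\mathbb F$-predictable field $\alpha_t(u,v)$. Both have finite $q$-th moments by Fatou's lemma. Define
$$\xi=X^0_0,\qquad W(h)=\int h(u_t,v_t)\,dN^0,\qquad Z(h)=\int h(u_t,v_t)\,dN^B.$$

If $h$ depends only on $u$, its integrand can be approximated by elementary integrands involving only negative indices. Hence $M$ is $\mathbb G$-adapted. The rest of (S1) is (9). The law of large numbers and (9) show that $\xi$ is independent of $\mathcal G_T$.

To finish (S2), take $r<r'$, a bounded $\mathcal F_r$-measurable $\Psi$, and
$$H=\Psi\,1_{(r,r']}(t)\,h(u_t,v_t).$$
The transpositions send $\int H\,dN^0$ to the variables $\int H^{(k)}dN^k$. These are orthogonal and have equal norms. By (9),
$$E[\Psi\,(W_{r'}(h)-W_r(h))\mid\mathcal G_T]=0.$$

Now suppose $\int h(u,v)\,dv=0$. Under $\bar P$, the variable $v_t$ is uniform given $(t,Y,z)$. The right side of (10) therefore vanishes. By Itô's isometry, the averages of $\int H^{(k)}dN^B$ tend to zero in $L^2$. Applying (9) again gives
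$$E[\Psi\,(Z_{r'}(h)-Z_r(h))\mid\mathcal G_T]=0.$$
This proves (S2).

### Step 4. Consistency and the outcome

By Lemma 6, $X=X^0$ solves (2).

Under $\bar P$, the variables $t,Y,u_t,v_t$ are independent. Moreover, $(t,\mathcal G_T,z)$ and $(t,\mathcal G_T,u_t)$ generate the same $\sigma$-field up to null sets. Applying (8) and (10) to $H=\phi(X_t,a_0)$ therefore proves the first identity in (3). Define $m$ by the second, and let $e=(\nu,m)=e[\alpha]$.

Let $\chi^k$ be the limit of $(W^{I_k},Q^{I_k},X^{I_k})$. For bounded continuous $\phi$, the average of $\phi$ over $K$ sampled players is within $\|\phi\|_\infty K^{-1/2}$ of $\mu^n(\phi)$ in $L^2$, uniformly in $n$. By (9),
$$\frac1K\sum_{k=1}^K\phi(\chi^k)\to E[\phi(\chi^0)\mid\mathcal G_T]=\mu(\phi).$$
Thus $(Y^n,\Lambda^n,\mu^n)\Rightarrow(Y,\Lambda,\mu)$. In particular, the outcomes converge to the outcome of $\alpha$. By (7),

$$
J(e,\alpha)\ge\limsup_n\frac1n\sum_iJ_i. \tag{11}
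$$

### Step 5. Optimality

Through rank coordinates, controls on this setup correspond to $\mathbb F$-predictable functions of $(z,z')$ in $L^q(\bar P)$. By (8), the coordinate $\nu$ is a.e. a function of $(X^k_t,a_k)_{k<0}$, so it can be omitted as an argument.

By density and Lemma 4, it suffices to prove $J(e,\beta)\le J(e,\alpha)$ for threshold controls $\beta$ that use only nonpositive indices and do not use the label coordinate $\nu$. In the grid case, take their values in $\bigcup_nA_n$.

Let player $I_0$ deviate to $\beta^n_t=\beta(t,Y^n,s^n_t)$. Here $Y^n$ and $s^n$ are computed from the original profile. Conditionally on the adjoined variables, this is an admissible deviation. In the grid case it is an $(\ell_n,A_n)$-control for large $n$. Its expected payoff is therefore at most

$$
\frac1n\sum_i(J_i+\varepsilon_i^n). \tag{12}
$$

Apply the third form of Lemma 4, with $r_t=n^{-1/p}|\alpha^{n,I_0}_t-\beta^n_t|$. The deviation changes $(\nu^n,m^n)$ by an amount tending to zero in measure. By the first form, its payoff differs by $o(1)$ from the reward of $\beta^n$ against the unchanged pair $(\nu^n,m^n)$.

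Append the state of this last system to $Y^n$ and pass to a further subsequence. By Lemma 6, its limit solves (2) with environment $e$ and control $\beta$. Pathwise uniqueness identifies it with the state of $\beta$. Since $\beta$ is bounded, the rewards converge to $J(e,\beta)$.

Now (11) and (12) give $J(e,\beta)\le J(e,\alpha)$. This proves (a) and the Claim. ∎

## 6. Proof of Theorem 1(b)

We first approximate a solution on the standard setup. We then generate the white noises from the Brownian motions of the finite game.

### 6.1 Removing extra randomness

Common randomness must not be revealed too early, since a deviating player could exploit it. The next lemma keeps track of when it is revealed.

Write $\Pi=(\xi,W,Z^\perp)$. Using orthonormal bases, regard $\Pi$ and $M$ as random elements of Polish spaces. A superscript $t$ denotes stopping at time $t$. By (S2) and Lévy's theorem, the increments of $\Pi$ after $t$ are independent of $\mathcal F_t\vee\mathcal G_T$. It follows that $\Pi$ is independent of $\mathcal G_T$.

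A control is *simple* if it equals $\gamma_j$ on $(t_j,t_{j+1}]$ for a finite partition of $[0,T]$, where $\gamma_j$ is $\mathcal F_{t_j}$-measurable and takes finitely many values in $L^q([0,1]^2;A)$. Simple controls are dense in $L^q$.

**Lemma 8.** Let $\alpha$ be simple. After adjoining independent variables at time $0$, there are uniform variables $U_j$ and $\eta_j$, measurable for $\mathcal G_{t_j}$ and $\mathcal F_{t_j}$ respectively, such that:

1. $M,U_0,U_1,\dots$ are independent;
2. $\mathcal G_T,\Pi,\eta_0,\eta_1,\dots$ are independent;
3. $\gamma_j$ is a function of $(M^{t_j},\Pi^{t_j},U_{\le j},\eta_{\le j})$.

If $\mathbb G$ is generated by $M$, the $U_j$ can be omitted.

*Proof.* We use the conditional distributional transform. Suppose the conditional law of a Polish-valued variable $\zeta$ given $\mathcal H$ is a function of an $\mathcal H$-measurable variable $\vartheta$. From $\zeta$, $\vartheta$ and a fresh uniform variable, the randomized conditional distribution function produces a uniform variable $U$ independent of $\mathcal H$. The conditional quantile function recovers $\zeta$ from $(\vartheta,U)$.

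Let
$$\kappa_j=\mathrm{Law}(\Pi^{t_j},\gamma_{\le j}\mid\mathcal G_T).$$
It is $\mathcal G_{t_j}$-measurable by (S1). Construct $U_j$ successively by applying the transform with
$$\zeta=\kappa_j,\qquad\vartheta=(M^{t_j},U_{<j}),\qquad\mathcal H=\sigma(M,U_{<j}).$$
This is allowed because later increments of $M$ are independent of $\mathcal G_{t_j}$. The fresh variables are adjoined to both filtrations.

Next construct $\eta_j$ with
$$\zeta=\gamma_j,\qquad\vartheta=(\kappa_j,\Pi^{t_j},\gamma_{<j}),\qquad\mathcal H=\mathcal G_T\vee\sigma(\Pi,\gamma_{<j},\eta_{<j}).$$
This time the fresh variables are adjoined only to $\mathbb F$. Later increments of $\Pi$ and the earlier fresh variables carry no further information about $\gamma_j$. Its conditional law is therefore obtained by disintegrating $\kappa_j$, and is a function of $\vartheta$.

Properties 1–3 follow by induction. If $\mathbb G$ is generated by $M$, then $\kappa_j$ is already a function of $M^{t_j}$. ∎

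Approximating by simple controls and conditioning on $(\eta_j)$ gives the following consequence.

**(V)** *If $\mathbb G$ is generated by $M$, then $V(e)$ is unchanged when $\mathbb F$ is replaced by the filtration of $(\xi,W,Z)$.*

**Proposition 9.** Given a solution and $\varepsilon>0$, there is a control on the standard setup with regret less than $\varepsilon$ and outcome within $\varepsilon$ of the given outcome.

*Proof.* By Lemma 5, we can replace the optimal control by a simple control $\alpha$ with arbitrarily small changes in outcome and regret. Apply Lemma 8 and define
$$\mathcal G'_t=\sigma(M^t,\,U_j:t_j\le t),\qquad\mathcal F'_t=\mathcal G'_t\vee\sigma(\Pi^t,\,\eta_j:t_j\le t).$$
This is a setup, and $\alpha$ is a control on it.

By property 2, every function of $(M,U,\Pi,\eta)$ has the same conditional law given $\mathcal G'_T$ as given $\mathcal G_T$. Uniqueness for (2)–(3) shows that $e[\alpha]$ and the outcome are unchanged in the smaller setup. The regret cannot increase, because there are fewer deviations.

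For small $\delta$, let $D=\bigcup_j(t_j,t_j+\delta]$. Let $M_{[j]},W_{[j]}$ be the increments of the noises on the $j$-th interval. Any two atomless standard probability spaces are isomorphic modulo null sets. We can therefore choose invertible measurable maps
$$(M_{[j]},U_j)\mapsto\hat M_{[j]},\qquad(W_{[j]},\eta_j)\mapsto\hat W_{[j]},$$
whose images have the laws of $M_{[j]}$ and $W_{[j]}$.

Substitute these new increments. Keep $\xi$, $Z^\perp$ and all increments outside $D$ unchanged. By independence, the resulting noises generate a standard setup. Its filtrations satisfy $\hat{\mathcal G}_T=\mathcal G'_T$ and
$$\hat{\mathcal F}_t=\mathcal F'_t,\qquad\hat{\mathcal G}_t=\mathcal G'_t\qquad\text{for }t_j+\delta\le t<t_{j+1}.$$

The models paused on $D$ in these two setups thus have the same controls, states, consistent environments and rewards. Their outcomes differ only through $B-\hat B$ and $W(1)-\hat W(1)$. Both differences tend to zero in $L^p$ as $\delta\to0$.

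Let $\hat\alpha$ equal $a_*$ on $D$ and $\alpha$ elsewhere. Apply Lemma 5 first to compare $\alpha$ with the paused control $\hat\alpha$ in the primed setup. Apply it again to compare the paused and unpaused $\hat\alpha$ in the standard setup. Taking $\delta$ small proves the proposition. ∎

### 6.2 Generating the white noises

On the standard setup, let $\mathsf Y=(\xi,W(h),Z(h))_h$, where $h$ ranges over the monomials in $(u,v)$. By Lemma 5, the control in Proposition 9 may be taken to be a threshold control
$$\alpha_t(u,v)=\mathsf a(t,\mathsf Y,u,v).$$
Here the label space is the square, with Lebesgue measure. Write $e[\alpha]=\bar e=(\bar\nu,\bar m)$. This environment is a function of $M$.

In the $n$-player game, use the fractional parts
$$u^n_t=\{nt\},\qquad v^{n,i}_t=\{n^{i+1}t\}.$$
Define
$$\mathsf Y^{n,i}=\Big(\xi^i,\int_0^\cdot h(u^n_t,v^{n,i}_t)\,dW^i_t,\int_0^\cdot h(u^n_t,v^{n,i}_t)\,dB_t\Big)_h,\qquad\alpha^{n,i}_t=\mathsf a(t,\mathsf Y^{n,i},u^n_t,v^{n,i}_t).$$
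This control depends only on $(\xi^i,W^i,B)$.

**Proposition 10.** The outcomes of these profiles converge to the outcome of $\alpha$. The upper limit of the largest gain from a unilateral deviation is at most the regret of $\alpha$.

*Proof.* Take any players $i_n$ and any controls $\beta^n$ with bounded $q$-th moments. We study the profile in which player $i_n$ uses $\beta^n$. By (5), this includes $1/n$-optimal deviations. It also includes $\beta^n=\alpha^{n,i_n}$.

Put $I_0=i_n$ and sample $I_1,I_2,\dots$ independently and uniformly from the other players. Adjoin one independent process $\theta$ as in Section 5. Apply Section 4 with labels
$$s^n_t=\big(\nu^n_t,u^n_t,(v^{n,I_k}_t)_{k\ge0},\beta^n_t,\theta_t\big),$$
including the sampled states in $Y^n$. Write a generic label as $(\nu,u,(v_k),a,\theta)$, and pass to a convergent subsequence.

*The noises.* Any fixed number of sampled indices are distinct with probability tending to one. On that event, for large $n$, a fixed nontrivial character of $(u^n_t,v^{n,I_0}_t,\dots,v^{n,I_r}_t)$ oscillates with frequency a nonzero multiple of $n$. Its integral over any time interval is $O(1/n)$. Hence $u,v_0,v_1,\dots$ are i.i.d. uniform under $\Lambda_t$.

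Consequently,
$$W^k(h)=\int h(u,v_k)\,dN^k,\qquad Z^k(h)=\int h(u,v_k)\,dN^B$$
are white noises with the same common part $M$. Their private parts are mutually orthogonal. By Lévy's theorem, $M$ and the triples $\Pi^k=(X^k_0,W^k,Z^{k,\perp})$ are independent.

Let $\alpha^k$ be $\mathsf a$ evaluated on the $k$-th initial state and noise. Let $\bar X^k$ be its state in the environment $\bar e$.

*The population.* Ties in the definition of each $\alpha^k$ have $\bar P$-measure zero, so Lemma 6 applies. For $k\ge1$, the state $X^k$ solves the equation driven by $(\Lambda,N^k,N^B)$ with coefficients evaluated at
$$(t,X^k_t,\nu,\alpha^k_t(u,v_k)).$$
The process $\bar X^k$ solves the same equation with $\bar\nu_t(u)$ in place of $\nu$.

The bound (8) holds with $a_k=\alpha^k_t(u,v_k)$, since one omitted player has vanishing mass. Thus, $\bar P$-a.e., $\nu$ is the weak limit along squares $K$ of
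$$\frac1K\sum_{k=1}^K\delta_{(X^k_t,\alpha^k_t(u,v_k))}.$$
By the conditional law of large numbers, replacing $X^k$ with $\bar X^k$ gives the limit $\bar\nu_t(u)$. Lower semicontinuity of $\mathcal W_p$ yields
$$\mathcal W_p(\nu,\bar\nu_t(u))^p\le R_t^p:=\liminf_{K=j^2\to\infty}\frac1K\sum_{k=1}^K\|X^k-\bar X^k\|_t^p.$$

By Fatou's lemma and exchangeability, $ER_t^p\le E\|X^1-\bar X^1\|_t^p$. Estimate (6) now applies with $\Lambda_t$ in place of $dl$ and with no error term. Hence $X^k=\bar X^k$ for $k\ge1$, and $\nu=\bar\nu_t(u)$ a.e.

The sampling argument of Section 5, Step 4, now shows that $\mu^n$ converges jointly with $Y^n$ to the conditional law $\mu$ associated with $\alpha$. In particular, the outcomes converge and $m^n$ converges jointly to $\bar m$.

*The distinguished player.* If $\beta^n=\alpha^{n,i_n}$, then $X^0=\bar X^0$ by uniqueness. Her payoff converges to $J(\bar e,\alpha)$.

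For general $\beta^n$, take rank coordinates for $z=u$ and $z'=(a,\theta)$. The first rank coordinate is $u$ itself. Applied to $(N^0,N^B)$, this gives a white noise whose common part is still $M$. The action $a$ becomes a control $\beta$, and $X^0$ is its state in the environment $\bar e$.

Take $\mathbb F$ to be the filtration of $Y$ and $\mathbb G$ that of $M$. This is a setup. By (7) and (V), the upper limit of the deviating player's payoffs is at most
$$J(\bar e,\beta)\le V(\bar e),$$
where the value is that of the standard setup. The players, deviations and subsequence were arbitrary, so the proposition follows. ∎

To finish (b), fix an element of $\mathfrak S$. For each $k$, choose a threshold control with regret and outcome error less than $1/k$. For all sufficiently large $n$, Proposition 10 gives a $2/k$-equilibrium with outcome error less than $2/k$. Let $k=k(n)$ tend to infinity slowly enough. ∎

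## 7. Proof of Theorem 1(c) and Corollary 2

**Lemma 11.** Fix a finite $A'\subset A$ containing $a_*$, and $\varepsilon>0$. For all sufficiently large $\ell$, and then all sufficiently large $n$, there is an $(\ell,A')$-grid $\varepsilon$-equilibrium.

*Proof.* We approximate the game uniformly by one with finitely many noise values, and then use a finite-dimensional fixed point theorem.

*Time discretization.* Average $b,\sigma,\sigma_0,f$ in time over each grid interval. Use these averages in the Euler scheme for (1) and in the corresponding sum of rewards.

The continuously interpolated scheme has bounded $q$-th moments. Its distance from its last grid value tends to zero in $L^p$ as $\ell\to\infty$. Both statements are uniform in $n$, the player and the grid profile.

For a compact set $\mathcal K$ of arguments, each coefficient is a bounded measurable map from $[0,T]$ to the separable space $C(\mathcal K)$. Its dyadic averages converge in $L^1([0,T];C(\mathcal K))$. Together with (H2) and (H3), this shows that the interpolated scheme satisfies (1) with errors of the kind allowed in Lemma 4.

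Apply that lemma first to a sampled player and then to any fixed player. The Euler payoffs converge to the true payoffs, uniformly in $n$, the player and the grid profile. Fix $\ell$ so that the error is at most $\varepsilon/8$.

*Quantization.* Replace each initial state and Brownian increment by its conditional expectation on a finite partition of its range. Use the same partitions for all players, and refine them so that the replacements converge in $L^q$.

Induct over the finitely many time steps, using the Lipschitz condition and the independence of each increment from the past. The states converge in $L^p$ and have bounded $q$-th moments, with the same uniformity as before. Uniform continuity on compact sets and uniform integrability give uniform convergence of payoffs. Fix partitions for which this further error is at most $\varepsilon/8$.

*A fixed point.* A *rule* chooses each action in $A'$ as a function of the player's quantized initial state and her past quantized private and common increments. The set $\Sigma$ of rules is finite.

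Given $w\in\mathcal P(\Sigma)$, draw a rule from $w$ independently of the noises. Run the quantized scheme using, at each step, the conditional law of the state and action given the past common increments. This recursion defines an environment $e^w$, which depends continuously on $w$.

The payoff $\mathcal J(\pi,w)$ of a rule $\pi$ against $e^w$ is therefore continuous in $w$. Kakutani's theorem gives a $w$ supported on $\arg\max_\pi\mathcal J(\pi,w)$.

No grid control does better against $e^w$ than the best rule. This follows by backward induction on the finite tree of quantized noises and actions, since future increments are independent of the current information.

Assign rules to the $n$ players with empirical distribution tending to $w$. By the law of large numbers and induction over time steps, their empirical measures converge in probability to $e^w$. The convergence is uniform over unilateral deviations, since all quantized states are bounded and a deviator has mass $1/n$. By the Lipschitz condition and uniform continuity, the payoffs converge with the same uniformity.

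For large $n$ this is an $\varepsilon/2$-equilibrium of the quantized game. It is therefore a grid $\varepsilon$-equilibrium of the original game. ∎

Apply Lemma 11 with $\varepsilon=1/k$ and finite sets increasing to a dense subset of $A$. Choose $\ell_k,n_k\to\infty$. The Claim of Section 5 produces a solution, so $\mathfrak S\ne\emptyset$.

Given a sequence $O_k\in\mathfrak S$, use (b) to choose increasing $n_k$ and $1/k$-equilibria whose outcomes are within $1/k$ of $O_k$. By (a), a subsequence converges to a point of $\mathfrak S$. Thus $\mathfrak S$ is compact, and Theorem 1 is proved. ∎

For Corollary 2, apply (b) to a finite $1/k$-net of $\mathfrak S$. For large $n$, every point of $\mathfrak S$ is within $2/k$ of the outcome of a $1/k$-equilibrium. Take $\varepsilon_n^*=1/k(n)$, with $k(n)\to\infty$ slowly. This gives one half of Hausdorff convergence, and (a) gives the other. ∎

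## 8. Recovering Lacker's theorems

Suppose that $\sigma,\sigma_0$ do not depend on the action, and that all coefficients depend on $\nu$ only through its state marginal. With $q=p'\ge2$, our hypotheses are Assumption A of [1]. Equation (2) then involves only $B$, $W(1)$ and the measure-valued control
$$\mathsf R_t=\iint\delta_{\alpha_t(u,v)}\,du\,dv.$$

Take one of our solutions and replace $Q$ by $\mathsf R_t(da)dt$ in the definition of $\mu$. By (S1), $\mu$ is adapted. By (S2), $\xi$, $W(1)$ and $(B,\mu)$ are independent. The state equation holds, and $\mu$ is the conditional law of $(W(1),\mathsf R,X)$ given $(B,\mu)$. By [1, Lemma 4.3], these properties imply Lacker's compatibility condition. Our control is at least as good as every control adapted to $(\xi,B,W(1),\mu)$, and these controls achieve the full supremum by [1, Lemma 4.7]. We thus obtain a weak solution in his sense.

Conversely, take a weak solution in his sense, with finite $p$-th moments. Adjoin independent Brownian motions to complete his two noises to white noises on the square. Let $\mathbb G$ be generated by $M$ and the filtration of his $\mu$. Let $\mathbb F$ be generated by $\mathbb G$, the initial state, the noises and his control. Realize that control as a function of $v$ by quantiles.

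His independence and compatibility conditions give (S1) and (S2). Every control on this setup induces a compatible measure-valued control, so optimality is preserved. The $q$-th moment is finite by (5). This is therefore a solution in our sense.

Theorem 1 thus recovers [1, Theorems 2.6 and 2.11] for $A$-valued strategies, and proves the latter without Assumption B. Lacker also admits measure-valued strategies in the finite game. To cover them, write them as $\alpha^i_t(l)$ with $l\in[0,1]$, and complete the Brownian motions to white noises in $l$. Sections 3–5 then apply with $\delta_{s^n_t}$ replaced by $\int_0^1\delta_{s^n_t(l)}\,dl$.
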